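\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Note on One-Bend RAC Drawings of Graphs of Degree Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angelini, Bekos, Katheder, Kaufmann, and Pfister asked whether every graph of maximum degree six can be drawn with at most one bend per edge so that all crossings are at right angles. We answer this question in the negative: almost all $6$-regular graphs have no such drawing. The first step of the proof also shows that two bends per edge are not enough for almost all $13$-regular graphs.
\end{abstract}
\maketitle

\section{Introduction}

We study \emph{right angle crossing} (RAC) drawings. They were introduced by Didimo, Eades, and Liotta \cite{DEL}, following experiments which indicated that crossings at large angles do little harm to readability. In a \emph{$b$-bend RAC drawing} the vertices are distinct points of the plane and every edge is a polygonal arc made of at most $b+1$ \emph{segments}. Two segments may meet only in a common vertex, in the bend joining them, or in a \emph{crossing}, where they are perpendicular and which is interior to both. Adjacent edges may cross, and two edges may cross more than once.

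Three bends per edge suffice for every graph \cite{DEL}, whereas one or two bends allow only linearly many edges \cite{AFKMT}. This leads to the problem of finding the largest number $\Delta_b$ such that all graphs of maximum degree $\Delta_b$ have a $b$-bend RAC drawing. Angelini et al.\ \cite{persp} proved that $\Delta_1\ge3$ and $\Delta_2\ge6$. The best lower bounds are $\Delta_1\ge4$, due to Angelini, Bekos, Katheder, Kaufmann, and Pfister \cite{low}, and $\Delta_2\ge8$, due to the same authors and Ueckerdt \cite{axis}. It was asked in \cite{low} whether one bend suffices for all graphs of maximum degree five, and whether it suffices for all graphs of maximum degree six.

Edge density does not decide these questions. A $1$-bend RAC drawing on $n$ vertices has at most $5.5n-O(1)$ edges \cite{onebend}, and at most $5n-10$ edges if it is connected and non-homotopic \cite{density}. Even the second bound excludes no graph of maximum degree less than eight.

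In this note we settle the question for degree six.

\begin{thm}\label{main}
The probability that a uniformly random $6$-regular graph on $n$ vertices has a $1$-bend RAC drawing tends to $0$ as $n\to\infty$.
\end{thm}

For every $g$, a random $6$-regular graph has girth at least $g$ with probability bounded away from zero for large $n$ \cite{Bol}. Together with \cite{low}, this gives the following.

\begin{corollary}
There are $6$-regular graphs of arbitrarily large girth with no $1$-bend RAC drawing. In particular, $\Delta_1\in\{4,5\}$.
\end{corollary}

Several ingredients of the proof have precedents. Colouring a RAC drawing so that only different colours cross goes back to \cite{DEL}. Arikushi et al.\ \cite{AFKMT} used planarity to bound the number of crossed segments at the vertices. Our first count is an approximate version, for arbitrary directions, of the count for axis-parallel drawings in \cite{axis}. Lemma~\ref{entropy} is a form of the star--edge entropy inequality for random regular graphs, see \cite{BS}.

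We use the following terminology. A \emph{class} is a pair of perpendicular unoriented directions, and its \emph{axes} are the four unit vectors in these directions. Crossing segments belong to the same class. A \emph{colouring} makes one direction of each class red and the other blue, so that crossing segments get different colours. Logarithms are natural, $\varphi(x)=-x\log x$, and a.a.s.\ means with probability tending to $1$. All constants hidden in $O(\cdot)$ are absolute.

\section{Proof of Theorem \ref{main}}

We first show that degree six leaves no slack: nearly every vertex must be incident with exactly four segments that have linearly many crossings. We then group such segments into connected \emph{blocks}, each using a single class. After a few vertices are discarded, the convex hull of the blocks shows that there are at least four of them, with a restriction on how they meet if there are exactly four. Finally, a first moment calculation shows that a random $6$-regular graph cannot be divided in this way.

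\subsection*{Random regular graphs}
Let $G=(V,E)$ be a random $6$-regular graph on $n$ vertices. We compute in the configuration model, in which $6n$ half-edges are paired uniformly at random. The result is simple with probability bounded away from zero, and the expected number of cycles of each fixed length is bounded \cite{Bol}. In particular, for fixed $\eps>0$, a.a.s.\ $G$ has at most $2\eps n$ vertex-disjoint cycles.

\begin{lemma}\label{sparse}
For every $\alpha>0$ there is $\delta(\alpha)>0$ such that a.a.s.\ every set $S$ of at most $\delta(\alpha)n$ vertices spans at most $(1+\alpha)|S|$ edges.
\end{lemma}

\begin{proof}
For $s\le n/4$, the expected number of violating sets of size $s$ is at most $(en/s)^s\,2^{6s}(2s/n)^{(1+\alpha)s}$. The sum over $1\le s\le\delta n$ tends to $0$ if $\delta$ is small.
\end{proof}

\begin{lemma}\label{param}
Given $\eps>0$ and $M\ge1$, the following holds a.a.s.\ for every sufficiently large fixed $k$. Let $F\subseteq G$ be a forest with $N_1+N_2$ components. Give $N_1$ of them names from a set of size $Mk$, and the others names from a set of size $Mk^2$. Take a symmetric relation on the names under which each vertex of $F$ is related to at most $Mn/k$ vertices. Then at most $N_1+2N_2+\eps n$ edges outside $F$ join related vertices.
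\end{lemma}

\begin{proof}
The number of relations does not depend on $n$. There are at most $3^n2^{6n}$ choices for the vertices of the two kinds and for the half-edges of $F$. Expose the pairing of these half-edges. This determines $F$, which has at most $M^nk^{N_1+2N_2}$ namings.

Put $j=\lfloor N_1+2N_2+\eps n\rfloor+1$; we may assume $j\le 3n$. There are at most $2^{6n}(6Mn/k)^j$ ways to choose $j$ further disjoint pairs of half-edges at related vertices. Each choice occurs with probability at most $1/j!\le(e/\eps n)^j$. The failure probability is therefore at most a constant times $(Ck^{-\eps})^n$, where $C$ depends only on $\eps$ and $M$.
\end{proof}

Suppose that the edges of $G$ carry labels. The \emph{pattern} $\tau$ of a vertex is the multiset of its six labels. Let $\tau_i$ be the multiplicity of the label $i$, and let $M_\tau=6!/\prod_i\tau_i!$. For a probability distribution $\pi$ on patterns put
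\[
\nu_i=\frac16\sum_\tau\pi_\tau\tau_i,\qquad
\Phi(\pi)=\sum_\tau\bigl(\varphi(\pi_\tau)+\pi_\tau\log M_\tau\bigr)-3\sum_i\varphi(\nu_i).
\]

\begin{lemma}\label{entropy}
For every $\xi>0$ there is $\beta>0$ such that a.a.s.\ the following holds. If $E$ is labelled with at most $15$ labels, and $\pi$ is within total variation distance $\beta$ of the distribution of the pattern of a random vertex, then $\Phi(\pi)\ge-\xi$.
\end{lemma}

\begin{proof}
There are polynomially many possible pattern distributions $\pi$. For each of them, the number of labellings of the half-edges is at most $\exp\bigl(n\sum_\tau(\varphi(\pi_\tau)+\pi_\tau\log M_\tau)\bigr)$. The pairing respects a given labelling with probability at most
\[
\frac{\prod_i(6\nu_in-1)!!}{(6n-1)!!}=\exp\Bigl(-3n\sum_i\varphi(\nu_i)+O(\log n)\Bigr).
\]
So a.a.s.\ every distribution that occurs has $\Phi\ge-\xi/2$. The lemma follows since $\Phi$ is uniformly continuous.
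\end{proof}

We fix $\delta=\delta(1/20)$ and $\xi=\min\{\delta/7,\,0.003\}$, and then a sufficiently small $\eps>0$. To any $\eta\le\eps$ we assign constants $L,k,\eta'$ with
\[
\eta\gg1/L\gg1/k\gg\eta',
\]
each chosen in terms of $\eps$ and the preceding ones. Iterating the map $\eta\mapsto\eta'$ from $\eta=\eps$, we get a list of $\lceil6/\eps\rceil$ pairs $(\eta,\eta')$. Let $n$ be large and let $G$ have all the properties above, for each of the finitely many constants involved. We assume that $G$ has a $1$-bend RAC drawing and derive a contradiction.

\subsection*{Heavy and light segments}
A segment is \emph{heavy} if it has at least $\eta n$ crossings, and \emph{light} if it has at most $\eta'n$. There are at most $6n$ segments, so we can choose $(\eta,\eta')$ from our list so that at most $\eps n$ segments are neither. At most $6/\eta$ classes contain a heavy segment. A heavy segment incident with a vertex $v$ is a \emph{port} of $v$, and we direct it away from $v$.

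We need the following separator theorem.

\begin{thm}[\cite{LT}]\label{LT}
Let $0<\gamma\le1$. In a planar graph on $N$ vertices with nonnegative vertex weights of total at most $1$, one can delete $O(\sqrt{N/\gamma})$ vertices so that every remaining component has weight at most $\gamma$.
\end{thm}

For a given colouring, let $E_{\rm red}$ be the set of edges all of whose non-light segments are red. Define $E_{\rm blue}$ in the same way.

\begin{lemma}\label{onecolour}
For every colouring, every set $S\subseteq V$ spans at most $|S|+2\eps n$ edges of $E_{\rm red}$. The same holds for $E_{\rm blue}$.
\end{lemma}

\begin{proof}
Every crossing within $E_{\rm red}$ involves a blue, hence light, segment. So there are at most $6\eta'n^2$ of them. Turn these crossings into vertices of weight $0$, give the vertices of $G$ weight $1/n$, and apply Theorem \ref{LT} with $\gamma=\delta(\eps)$. At most $\eps n$ edges contain a deleted point. The other edges of $E_{\rm red}$ form components with at most $\delta(\eps)n$ vertices. Now apply Lemma \ref{sparse} to the intersections of these components with $S$.
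\end{proof}

Choose $L$ segments independently and uniformly at random, and call them \emph{walls}. A heavy segment crosses no wall with probability at most $(1-\eta/6)^L$, and a light segment crosses a wall with probability at most $L\eta'$. Call a segment \emph{bad} if one of these two events happens to it, if it is a wall, or if it is neither heavy nor light. We fix the walls so that at most $3\eps n$ segments are bad. A vertex is \emph{clean} if no edge at it or at one of its neighbours contains a bad segment. All but $O(\eps n)$ vertices are clean.

Collinear segments are crossed by disjoint sets of segments, so a line contains at most $6/\eta$ heavy segments. We can therefore separate the heavy segments of each direction, by lines parallel to them, into at most $k$ \emph{strips} of at most $7n/k$ segments each.

A \emph{trail} of a clean vertex $v$ starts at $v$ and follows zero or more light segments of one edge to an endpoint of a heavy segment $s$. It then runs along $s$ until it first meets a wall. Its \emph{target} is the triple $(t,p,\sigma)$, where $t$ is that wall, $p$ is the unit vector in which the trail runs along $s$, and $\sigma$ is the strip of $s$. Every port of $v$ gives a trail, and different ports have different targets. Targets are \emph{independent} if they are distinct and no two of their walls are perpendicular.

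\begin{lemma}\label{targets}
At most $\eps n$ clean vertices have trails to three independent targets.
\end{lemma}

\begin{proof}
Fix three independent targets. Represent each target $(t,p,\sigma)$ by the shortest piece of $t$ containing its crossings with $\sigma$, moved very slightly in the direction $-p$. The three pieces are disjoint. Suppose that $N$ clean vertices reach all three targets. For each such $v$, let $A_v$ be the union of three corresponding trails, stopped at the pieces. As $v$ is clean, $A_v$ meets the pieces only at the ends of these trails.

Since $K_{3,3}$ is not planar, no three of the sets $A_v$ are pairwise disjoint. By Mantel's theorem at least $N^2/4-N/2$ pairs of them intersect. The heavy parts of the trails do not cross each other, because no two are perpendicular. So $A_v$ meets $A_w$ only if $v$ and $w$ are within distance four in $G$, or if a light segment of one set crosses the other set. There are $O(n+\eta'n^2)$ such pairs, and hence $N=O(\sqrt{\eta'}\,n)$. It remains to sum over the at most $(2Lk)^3$ triples of targets.
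\end{proof}

Consider a clean vertex that does not reach three independent targets. Perpendicularity defines a bipartite graph on its targets with no independent set of size three. So the vertex has at most four targets, and hence at most four ports. If it has four ports, then every one of its targets is the target of a port. Moreover, the bipartite graph then has a perfect matching, so the ports form two perpendicular pairs.

For an edge $e$, let $h(e)$ be the number of its ends at which the segment is not light, and let $c(e)\le h(e)$ be the number of colours on its non-light segments. The edge belongs to exactly $2-c(e)$ of the sets $E_{\rm red}$, $E_{\rm blue}$. Since $|E|=3n$, Lemmas \ref{onecolour} and \ref{targets} give, for every colouring,
\begin{equation}\label{tight}
4n-4\eps n\le\sum_e c(e)\le\sum_e h(e)\le4n+O(\eps n).
\end{equation}
Thus all but $O(\eps n)$ vertices have exactly four ports. Now colour the classes independently at random. If $h(e)=2$ and $e$ does not consist of two perpendicular segments, then $h(e)-c(e)$ has expectation at least $1/2$. By \eqref{tight} there are only $O(\eps n)$ such edges.

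\subsection*{Pure and mixed vertices}
Take the clean vertices that have four ports and do not reach three independent targets. Divide them into \emph{cells} according to their four targets. A vertex is \emph{typical} if it lies in a cell with at least two members. As the number of cells is bounded, all but $O(\eps n)$ vertices are typical.

A typical vertex is \emph{pure} if its ports point along the four axes of one class. Otherwise it is \emph{mixed}: it has two pairs of perpendicular ports, called its \emph{wedges}, in two different classes.

An edge is \emph{good} if its ends are typical and it is of one of the following kinds:
\begin{itemize}
\item a \emph{$0$-edge}, all of whose segments are light;
\item a \emph{$1$-edge}, with one heavy and one light segment;
\item a \emph{$2$-edge}, with two perpendicular heavy segments.
\end{itemize}
All but $O(\eps n)$ edges are good, and from now on these three names refer to good edges only. The class of a $1$- or $2$-edge is the class of its heavy segments. Let $a_i$ be the number of $i$-edges. Counting the two light segments at each typical vertex, we get
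\begin{equation}\label{lightends}
2a_0+a_1\ge2n-O(\eps n).
\end{equation}
Every target of a typical vertex is the target of one of its ports. This has two consequences:
\begin{itemize}
\item[i)] The ends of a $0$-edge lie in the same cell.
\item[ii)] Let $vw$ be a $1$-edge whose heavy segment $s$ leaves $v$ in the direction $p$. Then $w$ has a port with direction $-p$ in the strip of $s$, and this port and $s$ cross a common wall.
\end{itemize}

\begin{lemma}\label{cell}
Let $v\ne w$ be typical vertices whose ports have the same four directions and first meet the same four walls. Then in each class of their ports, a port of $v$ crosses a port of $w$. If $v$ and $w$ are mixed, then the two wedges point strictly to opposite sides of the line $vw$.
\end{lemma}

\begin{proof}
No port is parallel to the line $vw$, since otherwise a port would pass through a vertex. If the vertices are pure, both lie inside the rectangle bounded by the lines of the four walls. Their ports reach its sides, and so they cross.

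Let them be mixed. For each port direction $p$, let $Q_p$ be the path that runs from $v$ along its port to the wall, then along the wall, and back along the port of $w$. Three internally disjoint $v$--$w$ paths in the plane have opposite cyclic orders at $v$ and at $w$. Our paths have the same cyclic order at both ends, so among any three of them two meet internally.

Apply this to the directions $p,q$ of one wedge and a direction of the other. Different classes do not cross, so $Q_p$ meets $Q_q$. The middle piece of $Q_p$ lies beyond all of $Q_q$ in the direction $p$, and vice versa. Hence the $p$-port of one vertex crosses the $q$-port of the other, at a point $z$. Both $p$ and $q$ point to the side of $vw$ containing $z$.

The other wedge gives a point $z'\neq z$ in the same way. Both points lie on the circle with diameter $vw$. If they were on the same side of $vw$, say in the circular order $v,z,z',w$, then the chords $vz'$ and $wz$ would cross. This is impossible, as they belong to different classes.
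\end{proof}

In particular, the closed quadrants spanned by the two wedges of a mixed vertex meet only in that vertex. Consequently its four ports do not all point into one closed half-plane.

\begin{lemma}\label{mixed}
All but $O(\eps n)$ mixed vertices are incident with two $0$-edges.
\end{lemma}

\begin{proof}
Fix the four directions and the four walls, in one of at most $(2L)^4$ ways. Opposite ports of a pure vertex lie in the same strip, so there are at most $k^2$ pure cells with these data. For mixed vertices with these data, write $v<w$ if the first wedge points to the left of the directed line $vw$. By Lemma \ref{cell}, the coordinate perpendicular to each of the four ports is strictly monotone along this order. So there are at most $4k$ mixed cells with these data.

The $0$-edges form a graph of maximum degree at most two on the typical vertices. Let $F$ be a maximal spanning forest of it, with $N_1$ mixed and $N_2$ pure components. As $G$ has at most $2\eps n$ disjoint cycles, $a_0\le n-N_1-N_2+2\eps n$.

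By i) we can name each component by its cell. Call two cells related if they have ports in a common strip. Each vertex is related to at most $56n/k$ vertices, and by ii) the ends of every $1$-edge are related. Lemma \ref{param}, with $M=56(2L)^4$, gives $a_1\le N_1+2N_2+\eps n$. Hence $2a_0+a_1\le2n-N_1+5\eps n$, and \eqref{lightends} yields $N_1=O(\eps n)$. Finally, at most $2N_1$ mixed vertices have fewer than two $0$-edges.
\end{proof}

Let $V_0$ be the set of typical vertices whose six edges are good and which, if mixed, have two $0$-edges. Then $|V\setminus V_0|=O(\eps n)$.

\subsection*{Blocks}
Let $C\subseteq V_0$. A \emph{staircase} of a class is a polygonal path between two vertices of $C$ with the following properties: it runs along segments of that class, starts and ends along ports, passes through no other vertex, and is weakly monotone along each axis of the class.

For each class, take the union of its staircases and of the vertices of $C$ that have ports in it. The connected components of these sets are the \emph{blocks}, and $\Gamma(C)$ denotes the union of all blocks. A pure vertex of $C$ lies in one block and a mixed vertex lies in two. Distinct blocks meet only in mixed vertices. We also have:
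\begin{itemize}
\item[iii)] If both ends of a $1$- or $2$-edge are in $C$, then they are joined by a staircase of its class. At each end where the edge has a port, the staircase starts along that port.
\item[iv)] If both ends of a $0$-edge are in $C$, then they lie in the same blocks.
\end{itemize}
Indeed, a $2$-edge is itself a staircase, and for a $1$-edge we use the two ports and the wall in ii). Statement iv) follows from i) and Lemma \ref{cell}.

Starting from $C=V_0$, we apply the following two rules for as long as possible, recomputing the blocks after each step.
\begin{itemize}
\item[(A)] Suppose that $v\in C$ has ports in a class with axis $u$, and that $v$ maximises $\langle\cdot,u\rangle$ over $\Gamma(C)$. Then delete $v$ from $C$.
\item[(B)] If a block contains at most $\delta n/4$ vertices, then delete them all from $C$.
\end{itemize}

\begin{lemma}\label{trim}
Only $O(\eps n)$ vertices are deleted.
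\end{lemma}

\begin{proof}
Fix a colouring and consider any moment of the process. Let $r$ be the number of vertices deleted so far, let $Z=V\setminus C$, and let $e(Z)$ be the number of edges spanned by $Z$. Write
\[
r=r_B+r_{\rm mix}+r_{\rm red}+r_{\rm blue}.
\]
Here $r_B$ counts the vertices deleted by (B), $r_{\rm mix}$ counts the mixed vertices deleted by (A), and the last two terms count the pure vertices deleted by (A), according to the colour of $u$.

A vertex $v$ deleted by (A) has a port whose direction $p$ satisfies $\langle p,u\rangle>0$; if $v$ is pure, then $p=u$. Choose one such port and call its edge the \emph{exit} of $v$. By iii) and the maximality of $v$, the other end of the exit was already in $Z$. So there are $r-r_B$ distinct exits, all spanned by $Z$.

When (B) is applied, by iii) and iv) each vertex of the block has at least four neighbours in the block or in $Z$. So $e(Z)$ grows by at least twice the number of deleted vertices, and
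\begin{equation}\label{e1}
e(Z)\ge r+r_B.
\end{equation}

Call a strip \emph{cleared} if no vertex of $C$ has a port in it. For a fixed $u$, the vertices deleted by (A) with this axis come in nonincreasing order of $\langle\cdot,u\rangle$. Their ports perpendicular to $u$ therefore lie in cleared strips, except possibly for those in the strip of the last such vertex. There are at most $24/\eta$ axes, so the exceptions number at most $(24/\eta)(14n/k)\le\eps n$ in total.

If a mixed vertex of $V_0$ has a port in a cleared strip, then by i) both of its $0$-edges are spanned by $Z$. These edges are not exits, so
\begin{equation}\label{e2}
e(Z)\ge(r-r_B)+r_{\rm mix}-O(\eps n).
\end{equation}

Next let $S$ be the set of pure vertices of $V_0$ whose red strip is cleared. By \eqref{lightends} and Lemma~\ref{onecolour} we have $|E_{\rm red}|\ge n-O(\eps n)$. Applying that lemma to $V\setminus S$, we see that at least $|S|-O(\eps n)$ edges of $E_{\rm red}$ meet $S$. By i) and ii), both ends of such an edge have a port in the same cleared red strip, so the edge is spanned by $Z$. If it is the exit of a pure vertex, then that vertex lies in $S$ and was deleted with a red axis. On the other hand, $S$ contains all but $\eps n$ of the pure vertices deleted with a blue axis. Therefore
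\begin{equation}\label{e3}
e(Z)\ge(r-r_B)+r_{\rm blue}-r_{\rm mix}-O(\eps n),
\end{equation}
and the same holds with $r_{\rm red}$ in place of $r_{\rm blue}$.

Put $D=e(Z)-r$. Up to errors $O(\eps n)$, inequalities \eqref{e1}--\eqref{e3} give $r_B\le D$, $r_{\rm mix}\le2D$ and $r_{\rm red},r_{\rm blue}\le4D$. Thus $r\le11D+O(\eps n)$. If $|Z|\le\delta n$, then $D\le r/20+O(\eps n)$ by Lemma \ref{sparse}, and so $|Z|=O(\eps n)<\delta n/2$. One step adds at most $\delta n/4$ vertices to $Z$, so this bound holds throughout the process.
\end{proof}

From now on $C$ is the final set. Every block contains more than $\delta n/4$ vertices. Since staircases are monotone, the maximum of a block along one of its own axes is attained at a vertex. As (A) no longer applies, we obtain:
\begin{itemize}
\item[v)] If $u$ is an axis of the class of a block, then no point of that block maximises $\langle\cdot,u\rangle$ over $\Gamma(C)$.
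\end{itemize}

\begin{lemma}\label{hull}
Either there are at least five blocks, or there are exactly four and one of them meets at most one other block.
\end{lemma}

\begin{proof}
Let $K$ be the convex hull of $\Gamma(C)$. Assign each corner of $K$ to a block containing it. A \emph{run} is a maximal cyclic interval of corners assigned to the same block. The outer unit normals at the corners of a run form a closed arc. By v) this arc avoids the four axes of a class, so it is shorter than $90^\circ$. The arcs cover the circle, and hence there are at least five runs.

Suppose that there are at most four blocks. Then some block $A$ has at least two runs, which divide the other corners into at least two stretches. We claim that no path in the union of the other blocks joins corners of different stretches.

Otherwise we would have such a simple path $Q$ and a simple path $P$ in $A$, both lying in $K$, whose four ends alternate on the boundary of $K$. Their common points are mixed vertices, at which $P$ uses one wedge and $Q$ the other. Each such vertex is interior to at least one of the two paths. We shortcut that path by a tiny chord across its wedge, which stays in $K$ by convexity. The resulting paths are disjoint. This is impossible in a disc, and the claim follows.

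In particular, different stretches use different blocks. With at most three blocks there would be exactly two stretches, each a single run, and so only four runs. Hence there are four blocks. The union of the three other than $A$ is disconnected, so one of them meets no block except possibly $A$.
\end{proof}

\subsection*{Counting the blocks}
Let a block $B$ contain $x_B|C|$ pure and $y_B|C|$ mixed vertices. Put $\lambda_B=x_B+y_B/2$, so that $\sum_B\lambda_B=1$. By Lemma \ref{trim}, all but $O(\eps n)$ vertices lie in $C$ together with their neighbours. The patterns described below are valid at all these vertices, so Lemma \ref{entropy} applies to the stated distributions.

\begin{lemma}\label{large}
Every block satisfies $\lambda_B\ge3/16$.
\end{lemma}

\begin{proof}
Give label $1$ to the edges with both ends in $B$ that are $0$-edges or have the class of $B$, and label $0$ to all other edges. By iii) and iv), a pure vertex of $B$ sees label $1$ six times, a mixed vertex of $B$ sees it four times, and the other vertices do not see it. Let $\pi$ give these patterns the weights $x_B$, $y_B$ and $1-x_B-y_B$. Then $\theta=\nu_1=x_B+2y_B/3\ge\delta/6$. By concavity of the logarithm, for every $z>0$,
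\[
\Phi(\pi)\le\log(1+15z^4+z^6)-6\theta\log z-3\varphi(\theta)-3\varphi(1-\theta).
\]

If $\theta\le1/10$, take $z^4=\theta/10$. Then $15z^4+z^6\le1.51\theta$ and $\varphi(1-\theta)\ge0.9\theta$, so
\[
\Phi(\pi)\le\theta\bigl(1.51+1.5\log10-2.7-1.5\log(1/\theta)\bigr)<-\theta<-\xi.
\]

If $1/10\le\theta\le1/4$, take $z^2=1/5$. The bound becomes
\[
\log1.608+3\theta\log5-3\varphi(\theta)-3\varphi(1-\theta).
\]
This is convex in $\theta$, and its values at $1/10$ and $1/4$ are $-0.0174\ldots$ and $-0.0049\ldots$. So again $\Phi(\pi)<-\xi$.

Both cases contradict Lemma \ref{entropy}. Hence $\theta>1/4$ and $\lambda_B\ge3\theta/4>3/16$.
\end{proof}

By Lemmas \ref{hull} and \ref{large} there are four or five blocks. We label the edges spanned by $C$ as follows. A $0$-edge between mixed vertices lying in the blocks $B$ and $B'$ gets the label $\{B,B'\}$. A $0$-edge between pure vertices gets their block as its label. A $1$- or $2$-edge gets the block given by iii). The edges not spanned by $C$ are labelled arbitrarily from the same set of at most $15$ labels.

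A pure vertex sees one label six times. A mixed vertex sees each of $B$, $B'$, $\{B,B'\}$ twice, which gives $M_\tau=90$. If a fraction $y$ of $C$ lies in both $B$ and $B'$, then this pattern and the label $\{B,B'\}$ together contribute $\varphi(y)+y\log90-3\varphi(y/3)=y\log30$ to $\Phi$. Splitting this term equally between the two blocks, we get
\[
\Phi=\sum_Bf_B,\qquad f_B=\varphi(x_B)+\frac{y_B}2\log30-3\varphi\Bigl(x_B+\frac{y_B}3\Bigr).
\]
Writing $x_B=\rho\lambda_B$, we have $f_B=\lambda_B\bigl(2\log\lambda_B+g(\rho)\bigr)$, where
\[
g(\rho)=\varphi(\rho)+(1-\rho)\log30+(2+\rho)\log\frac{2+\rho}3.
\]
Since $g'(\rho)=\log\frac{2+\rho}{90\rho}$, the maximum of $g$ is $g(2/89)=\log30+2\log(60/89)<2.613$.

If there are five blocks, then each has $\lambda_B\le1/4$ by Lemma \ref{large}. Hence
\[
\Phi\le2.613-2\log4<-0.15,
\]
contrary to Lemma \ref{entropy}.

So there are four blocks, and some block $B_0$ meets no other block except possibly one, say $A$. We change the label $\{A,B_0\}$ to $B_0$. A mixed vertex of $B_0$ now sees $B_0$ four times and $A$ twice, which gives $M_\tau=15$. With $x=x_{B_0}$ and $y=y_{B_0}$, the effect on $\Phi$ is to replace $f_{B_0}$ by
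\[
\varphi(x)+\varphi(y)+y\log15-\frac y2\log30-3\varphi\Bigl(x+\frac{2y}3\Bigr)
=\lambda_{B_0}\bigl(2\log\lambda_{B_0}+g_0(\rho)\bigr),
\]
where $\rho=x/\lambda_{B_0}$ and
\[
g_0(\rho)=\varphi(\rho)+2\varphi(1-\rho)+(1-\rho)\log\frac{15}8+(4-\rho)\log\frac{4-\rho}3.
\]
We have $\varphi(\rho)\le1/e$ and $\varphi(1-\rho)\le\rho$. By convexity, the last term is at most $4(1-\rho)\log(4/3)$. As $\log(15/8)+4\log(4/3)<2$, it follows that $g_0\le2+1/e<2.37$.

Finally, the convex function $\sum_B\lambda_B\log\lambda_B$ is largest, subject to Lemma \ref{large}, at the point $(\frac7{16},\frac3{16},\frac3{16},\frac3{16})$, where it is less than $-1.303$. Therefore
\[
\Phi\le2.613-\frac3{16}(2.613-2.37)-2.606<-0.03.
\]
This contradicts Lemma \ref{entropy}, and Theorem \ref{main} is proved. \qed

\section{Conclusions and additional remarks}

The proofs of Lemmas \ref{sparse}, \ref{onecolour} and \ref{targets} use the degree and the number of bends only through the values of absolute constants. They therefore apply to a $2$-bend RAC drawing of a random $13$-regular graph as well. In such a drawing $c(e)\le h(e)+1$, because only the middle segment of an edge is not incident with a vertex. Hence
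\[
2|E|=|E_{\rm red}|+|E_{\rm blue}|+\sum_ec(e)\le2n+4n+|E|+O(\eps n),
\]
which is false for $|E|=6.5n$. Thus almost all $13$-regular graphs have no $2$-bend RAC drawing, and $8\le\Delta_2\le12$. For comparison, the density bound $10n-19$ of \cite{density} for non-homotopic drawings first excludes a regular graph at degree $19$.

Our argument does not decide whether $\Delta_1$ is $4$ or $5$. All the structure we used comes from the near equality in \eqref{tight}, and for $5$-regular graphs its left side drops to about $3n$. The other question of \cite{low} therefore remains open.

\begin{question}[\cite{low}]
Does every graph of maximum degree five have a $1$-bend RAC drawing?
\end{question}

\end{document}
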